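\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cFM}{{\mathcal{FM}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tfin}{T_{\mathrm{fin}}}
\newcommand{\Thyp}{T_{\mathrm{hyp}}}
\newcommand{\Cs}{{$C^*$-al\-ge\-bra}}
\newcommand{\sh}{{$^*$-ho\-mo\-mor\-phism}}

\title{The flip and hyperlinear traces on the universal free product of matrix algebras}
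\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short and elementary proof of the theorem of Musat and R\o rdam that the hyperlinear traces on $M_n(\C) *_\C M_n(\C)$ are exactly the weak$^*$ limits of finite dimensional traces. By an explicit formula involving the flip, every unital \sh{} from this free product into a quotient of a unital \Cs{} lifts once it is repeated $n$ times along the diagonal. Since repetition does not change the trace, the theorem follows. We also recover the consequences for factorizable channels, and we give a direct proof that the trace simplex of the free product has every metrizable Choquet simplex as a face, for all $n \ge 2$.
\end{abstract}

\section{Introduction}

\noindent The factorizable quantum channels on $M_n(\C)$, a class of maps going back to C.\ Anantharaman-Delaroche, \cite{AD}, were parametrized by M.\ Musat and M.\ R\o rdam in \cite{MR} by the tracial states on the unital universal free product $\cA_n = M_n(\C) *_\C M_n(\C)$. Their main theorem about these traces, \cite[Theorem 2.10]{MR}, says that the closure of the set of finite dimensional traces on $\cA_n$ is the set of hyperlinear traces. It explains, at the level of traces, the link between finite dimensional approximation of factorizable channels and the Connes Embedding Problem found by Haagerup and Musat in \cite{HM}.

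The proof in \cite{MR} has three steps. A \sh{} $\cA_n \to \cR^\omega$ is first lifted to a product of UHF algebras, using comparison of projections in $\cR^\omega$ and connectedness of its unitary group. This shows that hyperlinear traces on $\cA_n$ are quasi-diagonal. Next, Blackadar's theorem that $\cA_n$ is semiprojective, \cite{Bla85}, is used to factor such a trace through a product of matrix algebras. Finally, one appeals to the description of all traces on that product. The last two steps can be avoided by lifting directly from a tracial ultraproduct to matrix algebras of size divisible by $n$, in the spirit of the work of Hadwin and Shulman on tracial stability, \cite{HS}. One must then still lift matrix units. The usual ways of doing so are to invoke the structure of the ultraproduct as a finite von Neumann algebra, as in the first step, or to correct approximate projections and partial isometries one by one while adjusting their ranks.

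In Section~\ref{sec:traces} we show that none of these steps is needed. Replacing a \sh{} $\varphi$ by $1_n \otimes \varphi$ does not affect the trace it defines, and $1_n \otimes \varphi$ lifts through \emph{any} surjection of unital \Cs s (Lemma~\ref{lm:lift}). The only thing one has to lift is a pair of self-adjoint elements. The result of Musat and R\o rdam, Theorem~\ref{thm:main} below, then follows from the definition of $\cR^\omega$. We use no comparison of projections, Borel functional calculus, perturbation of matrix units, quasi-diagonality or semiprojectivity. We do not even use that $\cR^\omega$ is a von Neumann algebra.

The idea of producing a lift by conjugating a fixed copy of $M_n(\C)$ with a lifted unitary is taken from \cite[Lemma 2.9]{MR}. Using the flip to move an algebra into an auxiliary tensor factor is also an old device, familiar from Effros and Rosenberg, \cite{ER}, and from the swap method for self-testing quantum devices, \cite{BNSVY}. Lifts of \sh s on free products after infinite amplification appear in the work of Enders and Shulman on the lifting property, \cite{ES}. Our contribution is the observation that combining the first two ideas removes all hypotheses from the lifting lemma, and with them the rest of the proof.

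In Section~\ref{sec:channels}, on which Theorem~\ref{thm:main} does not depend, we deduce the statements about factorizable channels. There we also shorten the proof of the other theorem in \cite{MR}, concerning the faces of $T(\cA_n)$. That simplex is now known to be the Poulsen simplex, by Orovitz, Slutsky and Vigdorovich, \cite{OSV}, for $n \ge 4$, and by Ioana, Spaas and Vigdorovich, \cite{ISV}, for all $n \ge 2$.

\section{Finite dimensional traces and the flip} \label{sec:traces}

\noindent Fix $n \ge 2$. Write $e_{j\ell}$ for the standard matrix units in $M_n(\C)$, $\tr_n$ for its normalized trace, and $\iota_1,\iota_2 \colon M_n(\C) \to \cA_n$ for the canonical inclusions. Their images generate $\cA_n$, and any two unital \sh s from $M_n(\C)$ into a unital \Cs{} are of the form $\psi \circ \iota_1$ and $\psi \circ \iota_2$, for a unique unital \sh{} $\psi$ on $\cA_n$.

We realize the hyperfinite II$_1$-factor $(\cR,\tau_\cR)$ as the weak closure of an increasing sequence of unital subalgebras $\cR_m \cong M_{m!}(\C)$. The trace-preserving conditional expectations $E_m \colon \cR \to \cR_m$ are contractions in operator norm, and $\|E_m(x) - x\|_2 \to 0$ for each $x \in \cR$, where $\|x\|_2 = \tau_\cR(x^*x)^{1/2}$. For a free ultrafilter $\omega$ on $\N$, the \Cs{} $\cR^\omega$ is the quotient of $\ell^\infty(\cR)$ by the ideal of sequences with $\lim_{k \to \omega} \|x_k\|_2 = 0$. It carries the tracial state $\tau_\omega$ induced by $\{x_k\} \mapsto \lim_{k \to \omega} \tau_\cR(x_k)$.

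Let $T(\cA)$ be the set of tracial states on a unital \Cs{} $\cA$, with the weak$^*$ topology. A trace $\tau \in T(\cA)$ is \emph{finite dimensional} if it is the composition of a unital \sh{} into a finite dimensional \Cs{} with a tracial state on that algebra. It is \emph{hyperlinear} if $\tau = \tau_\omega \circ \varphi$, for some unital \sh{} $\varphi \colon \cA \to \cR^\omega$. These traces form the sets $\Tfin(\cA)$ and $\Thyp(\cA)$, respectively.

Recall that the \emph{flip}
$$w = \sum_{j,\ell=1}^n e_{j\ell} \otimes e_{\ell j} \in M_n(\C) \otimes M_n(\C)$$
acts on $\C^n \otimes \C^n$ by $\xi \otimes \eta \mapsto \eta \otimes \xi$. It is therefore a self-adjoint unitary, and $w(x \otimes 1)w = 1 \otimes x$, for all $x \in M_n(\C)$.

\begin{lemma} \label{lm:lift}
Let $\rho \colon \cD \to \cB$ and $\varphi \colon \cA_n \to \cB$ be unital \sh s between unital \Cs s, and suppose that $\rho(\cD)$ contains the $2n^2$ elements $\varphi(\iota_r(e_{j\ell}))$. Then there is a unital \sh{} $\psi \colon \cA_n \to M_n(\C) \otimes \cD$ such that
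\begin{equation} \label{eq:lift}
(\id_n \otimes \rho)(\psi(a)) = 1_n \otimes \varphi(a), \qquad a \in \cA_n.
\end{equation}
\end{lemma}

\begin{proof}
For $r = 1,2$, let $s_r \in M_n(\C) \otimes \cB$ be the image of $w$ under the unital \sh{} $\id_n \otimes (\varphi \circ \iota_r)$. Then $s_r$ is a self-adjoint unitary, and
\begin{equation} \label{eq:flip}
s_r (x \otimes 1_\cB) s_r = 1_n \otimes \varphi(\iota_r(x)), \qquad x \in M_n(\C).
\end{equation}
By hypothesis, $s_r$ has a preimage under $\id_n \otimes \rho$. Taking its real part, we get a self-adjoint preimage $h_r \in M_n(\C) \otimes \cD$. The unitary $u_r = \exp(i\pi h_r/2)$ is mapped to $\exp(i \pi s_r/2)$, which equals $i s_r$ because $s_r^2 = 1$. Define $\psi$ by
$$\psi(\iota_r(x)) = u_r (x \otimes 1_\cD) u_r^*, \qquad x \in M_n(\C), \quad r = 1,2.$$
By \eqref{eq:flip}, the two \sh s in \eqref{eq:lift} agree on the images of $\iota_1$ and $\iota_2$, and hence everywhere.
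\end{proof}

\begin{theorem}[Musat and R\o rdam] \label{thm:main}
For every $n \ge 2$,
$$\overline{\Tfin(M_n(\C) *_\C M_n(\C))} = \Thyp(M_n(\C) *_\C M_n(\C)).$$
\end{theorem}

\begin{proof}
Let $\tau = \tau_\omega \circ \varphi$, where $\varphi \colon \cA_n \to \cR^\omega$ is a unital \sh. Represent each of the finitely many elements $y = \varphi(\iota_r(e_{j\ell}))$ by a bounded sequence $\{y_k\}$ in $\cR$. For each $k$, choose $m(k)$ so that $\|E_{m(k)}(y_k) - y_k\|_2 \le 1/k$, for all these $y$. Then $y$ is also represented by the bounded sequence $\{E_{m(k)}(y_k)\}$. Thus Lemma~\ref{lm:lift} applies to the restriction $\rho$ of the quotient map $\ell^\infty(\cR) \to \cR^\omega$ to $\cD = \prod_{k} \cR_{m(k)}$. The coordinates of the resulting map $\psi$ are unital \sh s $\psi_k \colon \cA_n \to M_n(\C) \otimes \cR_{m(k)}$ into matrix algebras. Applying $\tr_n \otimes \tau_\omega$ to \eqref{eq:lift} gives
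$$\tau(a) = \lim_{k \to \omega} \, (\tr_n \otimes \tau_\cR)(\psi_k(a)), \qquad a \in \cA_n.$$
Hence $\tau$ lies in the closure of $\Tfin(\cA_n)$.

The reverse inclusion is standard, and holds for all separable unital \Cs s. A finite dimensional trace is a convex combination of normalized traces of matrix representations, and it can be approximated by such combinations with rational coefficients. Forming a direct sum with suitable multiplicities, we can write a rational combination as $\tr_d \circ \sigma$, for a single unital representation $\sigma \colon \cA_n \to M_d(\C)$. Moreover, $M_d(\C)$ embeds unitally into $\cR_d$. As $T(\cA_n)$ is metrizable, each $\tau$ in the closure of $\Tfin(\cA_n)$ is therefore the limit of a sequence $\tau_\cR \circ \varphi_k$, for some unital \sh s $\varphi_k \colon \cA_n \to \cR$. These induce a unital \sh{} $\varphi \colon \cA_n \to \cR^\omega$ with $\tau = \tau_\omega \circ \varphi$.
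\end{proof}

\begin{remark}
The lifting lemma \cite[Lemma 2.9]{MR} requires a unital copy of $M_n(\C)$ in $\cD$, a comparison property for projections in $\cB$, and connectedness of the unitary group of $\cB$. In Lemma~\ref{lm:lift} the copy of $M_n(\C)$ is the new tensor factor, the conjugating unitary is given by a formula, and this unitary is an exponential up to a scalar. The number of free factors plays no role, so the lemma and the theorem hold, with the same proofs, for the free product of any finite number of copies of $M_n(\C)$.
\end{remark}

\begin{remark}
Let $\rho \colon C^*(F) \to \cA_n$ be a unital surjection, where $F$ is a finitely generated free group, and take $\varphi = \id$ in Lemma~\ref{lm:lift}. By \eqref{eq:lift}, $\psi$ embeds $\cA_n$ into $M_n(\C) \otimes C^*(F)$. So residual finite dimensionality of $\cA_n$, due to Exel and Loring, \cite{EL}, follows from that of $C^*(F)$, due to Choi, \cite{Choi}. This example also shows that no amplification smaller than $n$ works in the lemma. Indeed, $C^*(F)$ has a character, so a unital \sh{} $\cA_n \to M_m(\C) \otimes C^*(F)$ can exist only when $n$ divides $m$.
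\end{remark}

\section{Factorizable channels and faces of the trace simplex} \label{sec:channels}

\noindent A linear map $T$ on $M_n(\C)$ is \emph{factorizable} if there are a von Neumann algebra $M$ with a normal faithful tracial state $\tau_M$, and unital \sh s $\alpha,\beta \colon M_n(\C) \to M$, such that $T = \beta^* \circ \alpha$, that is,
\begin{equation} \label{eq:fact}
\tr_n(T(x)y) = \tau_M(\alpha(x)\beta(y)), \qquad x,y \in M_n(\C).
\end{equation}
Let $\cFM(n)$ be the set of these maps, and $\cFM_{\mathrm{fin}}(n)$ the subset for which $M$ can be chosen finite dimensional. As in \cite{MR}, each $\tau \in T(\cA_n)$ determines a linear map $\Phi(\tau)$ on $M_n(\C)$ by
$$\tr_n\big(\Phi(\tau)(x)\,y\big) = \tau(\iota_1(x)\iota_2(y)), \qquad x,y \in M_n(\C).$$
The map $\Phi$ is clearly affine and continuous. For completeness we include the passage from traces to channels, which follows \cite[Propositions 3.1 and 3.2]{MR}.

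\begin{corollary} \label{cor:channels}
The map $\Phi$ takes $T(\cA_n)$ onto $\cFM(n)$, takes $\Tfin(\cA_n)$ onto $\cFM_{\mathrm{fin}}(n)$, and takes $\Thyp(\cA_n)$ onto the closure of $\cFM_{\mathrm{fin}}(n)$.
\end{corollary}

\begin{proof}
Let $\tau \in T(\cA_n)$, with GNS representation $\pi_\tau$. Then $\Phi(\tau)$ satisfies \eqref{eq:fact} with $M = \pi_\tau(\cA_n)''$, its canonical trace, $\alpha = \pi_\tau \circ \iota_1$ and $\beta = \pi_\tau \circ \iota_2$. This $M$ is finite dimensional if $\tau$ is. Conversely, if $T$ satisfies \eqref{eq:fact}, then $\alpha$ and $\beta$ define a unital \sh{} $\varphi \colon \cA_n \to M$, and $T = \Phi(\tau_M \circ \varphi)$. This proves the first two claims. The third follows from the second and Theorem~\ref{thm:main}, since a continuous map from a compact space to a Hausdorff space takes the closure of a set onto the closure of its image.
\end{proof}

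\noindent We turn to the faces of $T(\cA_n)$. The proof of \cite[Theorem 3.9]{MR}, which treats $n \ge 3$, relies on Jiang--Su stability of simple AF-algebras and on single generation of Jiang--Su stable \Cs s. Both can be avoided by tensoring with the UHF algebra $\cU = \bigotimes_{k \ge 1} M_2(\C)$, which again has no effect on traces. The first half of the next proof is a direct verification of a theorem of Olsen and Zame, \cite{OZ}. The second half adapts \cite[Proposition 3.7]{MR} by means of the unitary dilation of Halmos, \cite{Hal}.

\begin{proposition} \label{prop:quotient}
If $\cA$ is a separable unital \Cs{} and $n \ge 2$, then $M_n(\C) \otimes \cA \otimes \cU$ is a quotient of $\cA_n$.
\end{proposition}

\begin{proof}
Put $\cB = \cA \otimes \cU$. Choose positive invertible elements $a_k$, $k \ge 1$, that generate $\cA$ and satisfy $\|a_k\| \le 2^{-k}$. Let $x_k$ and $z_k$ be the copies of $e_{12}+e_{21}$ and $e_{11}-e_{22}$ in the $k$th tensor factor of $\cU$, and set
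$$h = \sum_{k=1}^\infty a_k \otimes x_k, \qquad d = \sum_{k=1}^\infty 3^{-k} \, 1 \otimes z_k.$$
The function $(t_k) \mapsto \sum_k 3^{-k}t_k$ is injective on $\{-1,1\}^{\N}$, so $C^*(1,d)$ contains each $1 \otimes z_k$. Hence $C^*(1,h,d)$ contains $h - (1 \otimes z_k)h(1 \otimes z_k) = 2a_k \otimes x_k$. The element $a_k \otimes x_k$ is invertible, so this algebra contains both factors $a_k \otimes 1$ and $1 \otimes x_k$ of its polar decomposition. Thus $\cB = C^*(1,b)$, where $b = (h+id)/2$. Note that $\|b\| < 1$.

Consider the unitary
$$u = \begin{pmatrix} (1-bb^*)^{1/2} & -b \\ b^* & (1-b^*b)^{1/2} \end{pmatrix} \oplus 1_{n-2} \in M_n(\C) \otimes \cB,$$
and define a \sh{} on $\cA_n$ by $\iota_1(x) \mapsto x \otimes 1$ and $\iota_2(x) \mapsto u(x \otimes 1)u^*$. Its image contains $M_n(\C) \otimes 1$, so it equals $M_n(\C) \otimes \cB_0$, for a unital sub-\Cs{} $\cB_0$ of $\cB$. The $(1,1)$ and $(1,2)$ entries of $u(e_{11} \otimes 1)u^*$ are $1-bb^*$ and $(1-bb^*)^{1/2}b$, and the first of these is invertible. Hence $b \in \cB_0$, and $\cB_0 = \cB$.
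\end{proof}

\noindent As in \cite{MR}, we use the classical fact that every metrizable Choquet simplex is affinely homeomorphic to $T(\cA)$, for some separable unital \Cs{} $\cA$, see \cite[Theorem 5.1]{Goo} and \cite[Theorem 3.10]{Bla80}.

\begin{theorem} \label{thm:faces}
For $n \ge 2$, the closed faces of $T(\cA_n)$ include an affinely homeomorphic copy of every metrizable Choquet simplex.
\end{theorem}

\begin{proof}
Realize the given simplex as $T(\cA)$, with $\cA$ separable and unital. Since $M_n(\C) \otimes \cU$ is a UHF algebra, $T(\cA)$ is affinely homeomorphic to $T(M_n(\C) \otimes \cA \otimes \cU)$. By Proposition~\ref{prop:quotient}, the latter is $T(\cA_n/I)$, for a closed ideal $I$ in $\cA_n$. It is therefore affinely homeomorphic to the set of traces on $\cA_n$ that vanish on all positive elements of $I$, and this set is a closed face.
\end{proof}

\end{document}
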